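\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\begin{document}
\title{A Short Proof That a Generic Transformation Yields MDS Storage Codes with $\delta$-Optimal Access}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k)$ maximum distance separable (MDS) code has the $\delta$-optimal access property if every failed node can be rebuilt by reading a fraction $1/\delta$ of the data in any $k+\delta-1$ other nodes. Liu, Li, and Tang showed that, for every $2\le\delta\le n-k$, iterating a generic transformation turns any scalar MDS code of length $n+\delta\lceil n/2\rceil$ and redundancy $n-k$ into such a code, with sub-packetization level $\delta^{\lceil n/2\rceil}$. We give a short proof of this theorem for the same code and the same parameters. It rests on one elementary lemma about Hamming weights, which mentions neither the base code nor the set of unavailable nodes. Applied to a codeword, the lemma gives the MDS property. Applied to the part of a codeword involved in a repair, it shows that optimal access is inherited from one round to the next. The same argument lowers the sufficient field size from $n+\delta\lceil n/2\rceil$ to $n+2\lceil n/2\rceil+\delta-2$.
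\end{abstract}

\section{Introduction}

A distributed storage system that uses an $(n,k)$ MDS code survives the loss of any $r=n-k$ of its $n$ nodes with the least possible redundancy. The most common event, however, is the loss of one node, and it is wasteful to decode the whole file in order to replace it. Suppose that each node holds $N$ symbols, where $N$ is called the \textit{sub-packetization level}, and that $d$ helper nodes take part in the repair. Dimakis \textit{et al.} \cite{Dimakis} proved that the number $\gamma(d)$ of downloaded symbols satisfies
\begin{equation}\label{eq:cutset}
\gamma(d)\ge \frac{dN}{\delta},\qquad \delta=d-k+1 .
\end{equation}
A node has the \textit{$\delta$-optimal access property} if it can be repaired from any $d$ other nodes by reading only $N/\delta$ symbols in each. Both the download and the disk access then meet \eqref{eq:cutset}.

For $\delta=r$, Li, Tang, and Tian \cite{LTT} gave a transformation that provides any nonbinary MDS code with this property. For general $\delta\in[2:r]$, explicit codes with $N=\delta^n$ were found by Ye and Barg \cite{YB} and by Chen and Barg \cite{CB}, while Vajha, Balaji, and Kumar \cite{VBK} reached $N=\delta^{\lceil n/\delta\rceil}$ for $\delta\le4$. Liu, Li, and Tang \cite{LLT} then introduced a transformation that gives optimal access to two nodes at a time. Their main theorem, restated below as Theorem~\ref{thm:main}, says that $\lceil n/2\rceil$ rounds of it convert \textit{any} scalar MDS code of suitable length into a code with $N=\delta^{\lceil n/2\rceil}$ and optimal access for all nodes.

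Later constructions use specially chosen parity-check matrices, and do not imply this theorem. Li, Wang, Hu, and Ye \cite{LWHY} attain $N=\delta^{\lceil n/\delta\rceil}$ for all $\delta$. They reduce the MDS property to local determinant conditions, and in general need a larger field. The codes of Li \textit{et al.} \cite{LLTHBZ} and the recent codes of Li, Tang, and Song \cite{LTS} have $N=\delta^{\lceil n/2\rceil}$ and optimal download. Half of their nodes are repaired from linear combinations of stored symbols, so these repairs do not have optimal access. Table~\ref{tab:comp} lists the optimal-access codes mentioned above that allow every $\delta$.

\begin{table}[htbp]
\centering
\caption{Some $(n,k)$ MDS codes with $\delta$-optimal access for all nodes, for arbitrary $2\le\delta\le r$}\label{tab:comp}
\begin{tabular}{|c|c|c|}
\hline
Code & Sub-packetization level $N$ & Sufficient field size $q$\\
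\hline\hline
Ye--Barg \cite{YB} & $\delta^n$ & $n+1$\\ \hline
Chen--Barg \cite{CB} & $\delta^n$ & $n+\delta-1$\\ \hline
Li--Wang--Hu--Ye \cite{LWHY}, for $\delta\mid n$ & $\delta^{n/\delta}$ & $n\delta+(\delta-1)2^{\delta-2}$\\ \hline
Liu--Li--Tang \cite{LLT}, reproved in Theorem~\ref{thm:main} & $\delta^{\lceil n/2\rceil}$ & $n+\delta\lceil n/2\rceil$\\ \hline
Theorem~\ref{thm:short} & $\delta^{\lceil n/2\rceil}$ & $n+2\lceil n/2\rceil+\delta-2$\\ \hline
\end{tabular}
\end{table}

In this paper we give a shorter proof of the theorem of \cite{LLT}. The original proof of the MDS property has three cases, according to how many of the two distinguished nodes are unavailable. To show that the other nodes keep optimal access, it then introduces repair and select matrices, aligns the interference terms, and faces the three cases again. Our proof differs in the following ways.
\begin{itemize}
\item The transformation is described by three lines, \eqref{eq:rows}, which list words that must belong to the base code. No parity-check, repair, or select matrix is needed.
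\item There is no case analysis on the unavailable nodes. We take the first nonzero word in one fixed list, and observe that its weight is at most that of the word we started from (Lemma~\ref{lem:key}).
\item The inheritance of optimal access needs no decoding argument of its own. It follows from the same lemma after the unread symbols have been set to zero.
\item The lemma still holds when $\delta-2$ of the auxiliary nodes are reused in every round. This shortens the base code by $(\delta-2)(\lceil n/2\rceil-1)$ nodes (Theorem~\ref{thm:short}).
\end{itemize}

The transformation and the statements of Theorems~\ref{thm:mds}--\ref{thm:main} are due to Liu, Li, and Tang, and so is the step of adding the first two rows, which occurs in the third case of their proof. Our contribution is to notice that, after this addition, one order of the rows serves every erasure pattern and every inherited repair. Processing instances of a base code in a fixed order is the principle behind piggybacking \cite{RSR}, and it underlies the triangular parity-check matrices of \cite{CB,LLTHBZ}. Deriving repair from the argument that proves the MDS property is also a feature of \cite{LWHY}. The reuse of auxiliary nodes in Theorem~\ref{thm:short} is borrowed from \cite{CB}; see also the transformations for cooperative repair in \cite{ZXL}. The proofs below use no result of these papers.

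\section{Preliminaries}

Write $[a:b)=\{a,\ldots,b-1\}$ and $[a:b]=\{a,\ldots,b\}$. A \textit{word} of length $n$ and sub-packetization level $N$ is a tuple $\mathbf c=(c_0,\ldots,c_{n-1})$ of \textit{nodes} $c_i\in\mathbb F_q^N$. Its \textit{weight} is the number of its nonzero nodes. An $(n,k)$ code is an $\mathbb F_q$-linear space of such words of dimension $kN$, and it is \textit{scalar} if $N=1$. Throughout, $k\ge1$, $r=n-k$, $\delta\in[2:r]$, and $d=k+\delta-1$. Every code in this paper has the same redundancy $r$.

\subsection{MDS Property}

An $(n,k)$ code is MDS if any $k$ nodes determine the codeword, that is, if no nonzero codeword has weight at most $r$. For a space of words defined by $rN$ homogeneous linear equations, this weight condition is all that has to be checked. Indeed, the space has dimension at least $kN$, and the condition makes its projection onto $k$ nodes injective, so the dimension is exactly $kN$.

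\subsection{Optimal Access Property}

Fix a node $j$ and a set $I\subset[0:N)$ of size $N/\delta$. The \textit{view} $\pi_{j,I}(\mathbf c)$ of a word $\mathbf c$ is obtained by keeping node $j$ whole and, in every other node, replacing the symbols outside $I$ by zero. We call $I$ an \textit{access set} of node $j$ if every codeword $\mathbf c$ satisfies
\begin{equation}\label{eq:access}
\pi_{j,I}(\mathbf c)\text{ has at most $r-\delta$ nonzero nodes other than $j$}
\quad\Longrightarrow\quad \pi_{j,I}(\mathbf c)=\mathbf 0 .
\end{equation}
A node with an access set has the $\delta$-optimal access property. To see this, take two codewords that agree at the positions $I$ of $d$ helper nodes. The view of their difference has at most $n-1-d=r-\delta$ nonzero nodes other than $j$. By \eqref{eq:access}, the two codewords agree at node $j$.

\begin{Remark}
The converse is not needed for the main theorem, but it shows that \eqref{eq:access} is equivalent to the notion used in \cite{LLT}, where the same positions are read in all helper nodes. Suppose that node $j$ of an MDS code is determined by the positions $I$ of any $d$ other nodes. For a set $H$ of nodes other than $j$, let $K_H$ be the space of codewords that vanish at the positions $I$ of all nodes in $H$. Let $|H|=d$, choose $S\subset H$ with $|S|=k-1$, and put $L=\{\mathbf c\in K_S: c_j=0\}$. Any $k$ nodes take arbitrary values, so $L$ has codimension $N+(k-1)N/\delta=dN/\delta$ in the code. Since $K_H\subseteq L$ and $K_H$ has codimension at most $dN/\delta$, we get $K_H=L$. This holds for all $H\supset S$ of size $d$, and these sets cover all nodes other than $j$. Hence $\pi_{j,I}$ vanishes on $K_H$, which gives \eqref{eq:access}.
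\end{Remark}

\section{The Generic Transformation and Its Properties}

\subsection{Description of the Transformation}

Let the base code $\mathcal C_0$ be an $(n+\delta,k+\delta)$ MDS code with sub-packetization level $N$. Its last $\delta$ nodes are called \textit{auxiliary nodes}. Any two of the first $n$ nodes are chosen as \textit{goal nodes}, and the other $n-2$ are \textit{remainder nodes}. After renumbering, the goal nodes are $0$ and $1$.

Let $\mathbf w$ be a word of length $n$ and sub-packetization level $\delta N$, and cut each of its nodes into $\delta$ consecutive \textit{blocks} of $N$ symbols. For $a\in[0:\delta)$, let $x_a$ and $y_a$ be block $a$ of nodes $0$ and $1$, respectively, and let $z_a$ be the list consisting of block $a$ of each remainder node. The \textit{rows} of $\mathbf w$ are the following $\delta$ words of length $n+\delta$, in which bars separate the goal, remainder, and auxiliary nodes:
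\begin{equation}\label{eq:rows}
\begin{aligned}
\rho_0(\mathbf w)&=(\,x_0,\ 0\mid z_0\mid y_0,\ -x_1,\ -x_2,\ldots,-x_{\delta-1}\,),\\
\rho_1(\mathbf w)&=(\,0,\ y_1\mid z_1\mid -y_0,\ x_1,\ -y_2,\ldots,-y_{\delta-1}\,),\\
\rho_a(\mathbf w)&=(\,x_a,\ y_a\mid z_a\mid 0,\ldots,0\,),\qquad a\in[2:\delta).
\end{aligned}
\end{equation}
The transformed code is
\[
T(\mathcal C_0)=\{\mathbf w:\ \rho_a(\mathbf w)\in\mathcal C_0\text{ for all }a\in[0:\delta)\}.
\]
This is exactly the code $\mathcal C_3$ of \cite[Section III]{LLT}. Substituting the rows \eqref{eq:rows} into the parity-check equations of $\mathcal C_0$ gives the $\delta$ lines of \cite[Fig.~1]{LLT}, with $x_a=\mathbf g_0^{(a)}$ and $y_a=\mathbf g_1^{(a)}$.

\begin{Example}
Let $\delta=3$ and let $\mathcal C_0$ be a $(13,9)$ MDS code, so that $(n,k)=(10,6)$ and $d=8$. Then $\mathbf w\in T(\mathcal C_0)$ means that
\[
(x_0,0\mid z_0\mid y_0,-x_1,-x_2),\qquad
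(0,y_1\mid z_1\mid -y_0,x_1,-y_2),\qquad
(x_2,y_2\mid z_2\mid 0,0,0)
\]
all lie in $\mathcal C_0$. To repair node $0$, read block $0$ of any eight other nodes. Together with the fixed zero, these blocks give nine entries of the first row. They determine that row, and with it $x_0,x_1,x_2$.
\end{Example}

\subsection{MDS Property and Repair Property of the Transformed Code}

The following lemma concerns arbitrary words, not only codewords.

\begin{Lemma}\label{lem:key}
For every nonzero word $\mathbf w$, there is a nonzero linear combination $\mathbf v$ of its rows such that
\begin{itemize}
\item[(a)] $\mathbf v$ vanishes at every remainder node at which $\mathbf w$ vanishes;
\item[(b)] $\mathbf v$ has no more nonzero goal and auxiliary nodes, taken together, than $\mathbf w$ has nonzero goal nodes.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $\rho_a=\rho_a(\mathbf w)$, and let $\mathbf v$ be the first nonzero word in the list
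\[
\rho_2,\ \ldots,\ \rho_{\delta-1},\quad \rho_0+\rho_1,\quad \rho_0 .
\]
It exists because the list spans all rows, and every block of $\mathbf w$ occurs in some row up to sign. Property (a) is clear from \eqref{eq:rows}. If $\rho_2,\ldots,\rho_{\delta-1}$ vanish, then $x_a=y_a=0$ for all $a\ge2$, so
\[
\rho_0+\rho_1=(x_0,\ y_1\mid z_0+z_1\mid 0,\ldots,0).
\]
If this word vanishes as well, then $x_0=0$, so
\[
\rho_0=(0,\ 0\mid z_0\mid y_0,\ -x_1,\ 0,\ldots,0).
\]
Thus, wherever $\mathbf v$ stands in the list, its goal and auxiliary entries are, up to sign, one block of node $0$, one block of node $1$, and zeros. This proves (b).
\end{proof}

\begin{Theorem}\label{thm:mds}
$T(\mathcal C_0)$ is an $(n,k)$ MDS code with sub-packetization level $\delta N$.
\end{Theorem}

\begin{proof}
The code is defined by $\delta\cdot rN$ linear equations. By Lemma~\ref{lem:key}, a nonzero codeword of weight at most $r$ would give a nonzero codeword of $\mathcal C_0$ of weight at most $r$, and there is none.
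\end{proof}

\begin{Theorem}\label{thm:remainder}
If a remainder node $j$ has an access set $I$ in $\mathcal C_0$, then $I'=\{aN+i: a\in[0:\delta),\ i\in I\}$ is an access set of node $j$ in $T(\mathcal C_0)$.
\end{Theorem}

\begin{proof}
Put $\pi=\pi_{j,I}$ and $\pi'=\pi_{j,I'}$. The maps \eqref{eq:rows} move whole blocks, and a block is placed at node $j$ exactly when it comes from node $j$. Therefore $\rho_a(\pi'\mathbf w)=\pi\rho_a(\mathbf w)$ for all $a$.

Suppose that $\mathbf w\in T(\mathcal C_0)$ violates \eqref{eq:access}, so that $\pi'\mathbf w$ is nonzero and has at most $r-\delta$ nonzero nodes other than $j$. By Lemma~\ref{lem:key}, some combination $\mathbf v=\sum_a\lambda_a\rho_a(\pi'\mathbf w)$ has the same two properties. But $\mathbf v$ is the view under $\pi$ of the codeword $\sum_a\lambda_a\rho_a(\mathbf w)\in\mathcal C_0$. This contradicts \eqref{eq:access} for $\mathcal C_0$.
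\end{proof}

\begin{Theorem}\label{thm:goal}
For $i\in\{0,1\}$, the set $I=[iN:(i+1)N)$ is an access set of goal node $i$ in $T(\mathcal C_0)$.
\end{Theorem}

\begin{proof}
Let $\mathbf w\in T(\mathcal C_0)$. Up to sign and order, the entries of $\rho_i(\mathbf w)$ are one zero, the $\delta$ blocks of node $i$, and block $i$ of each of the other $n-1$ nodes. If at most $r-\delta$ of these last $n-1$ blocks are nonzero, then $\rho_i(\mathbf w)$ is a codeword of $\mathcal C_0$ of weight at most $r$. Hence all the listed blocks vanish, which says that $\pi_{i,I}(\mathbf w)=\mathbf 0$.
\end{proof}

\section{MDS Codes with $\delta$-Optimal Access for All Nodes}

\subsection{The Main Theorem}

Let $\tau=\lceil n/2\rceil$, and cover $[0:n)$ by the pairs
\[
P_t=\{2t,2t+1\}\quad\text{for } t\in[0:\tau-1),\qquad P_{\tau-1}=\{n-2,n-1\}.
\]
Starting from a scalar code $\mathcal Q_0$, define $\mathcal Q_{t+1}=T(\mathcal Q_t)$ for $t\in[0:\tau)$, where the goal nodes are those of $P_t$ and the auxiliary nodes are the last $\delta$ nodes of $\mathcal Q_t$. This recursion is Algorithm~1 of \cite{LLT}.

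\begin{Theorem}[{\cite[Theorem 4]{LLT}}]\label{thm:main}
Let $2\le\delta\le n-k$, and let $\mathcal Q_0$ be any $(n+\delta\tau,k+\delta\tau)$ scalar MDS code over $\mathbb F_q$. Then $\mathcal Q_\tau$ is an $(n,k)$ MDS code over $\mathbb F_q$ with sub-packetization level $\delta^{\lceil n/2\rceil}$, and all its nodes have the $\delta$-optimal access property. In particular, such a code is obtained explicitly for every prime power $q\ge n+\delta\lceil n/2\rceil$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:mds} and induction, $\mathcal Q_t$ is an MDS code of length $n+\delta(\tau-t)$, redundancy $r$, and sub-packetization level $\delta^t$. A node in $[0:n)$ is therefore never auxiliary. It is a goal node in some round. In the last such round it receives an access set by Theorem~\ref{thm:goal}, and in all later rounds it keeps one by Theorem~\ref{thm:remainder}. For the final claim, take a Reed--Solomon code as $\mathcal Q_0$.
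\end{proof}

\subsection{A Shorter Base Code}

In the proof of Lemma~\ref{lem:key}, the blocks that \eqref{eq:rows} places in the last $\delta-2$ auxiliary nodes are already known to be zero when $\rho_0$ and $\rho_1$ are examined. These nodes can therefore serve all rounds. The next result is an addition to Theorem~\ref{thm:main} and plays no part in its proof.

\begin{Theorem}\label{thm:short}
Let $2\le\delta\le n-k$. Any scalar MDS code over $\mathbb F_q$ of length $n+2\tau+\delta-2$ and redundancy $n-k$ yields an explicit $(n,k)$ MDS code over $\mathbb F_q$ with sub-packetization level $\delta^{\tau}$ and the $\delta$-optimal access property for all nodes. Hence $q\ge n+2\lceil n/2\rceil+\delta-2$ suffices.
\end{Theorem}

\begin{proof}
Call the last $\delta-2$ nodes of the base code \textit{shared}, and now call only the two nodes before them auxiliary. We modify $T$ so that it keeps the shared nodes. The word $\mathbf w$ gets $\delta-2$ further nodes, whose blocks of index $a$ form a list $s_a$, and $s_a$ is added to the last $\delta-2$ entries of $\rho_a(\mathbf w)$. As before, all rows must lie in the base code. Each round now removes only two nodes.

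Lemma~\ref{lem:key} remains true if the shared nodes are counted as remainder nodes. Indeed, when the words of the list vanish one after another, they take the forms
\[
(x_a,y_a\mid z_a\mid 0,0,s_a)\ \ (a\ge2),\qquad
(x_0,y_1\mid z_0+z_1\mid 0,0,s_0+s_1),\qquad
(0,0\mid z_0\mid y_0,-x_1,s_0).
\]
They all vanish only if $\mathbf w=\mathbf 0$, and the first nonzero one satisfies (a) and (b). So the proof of Theorem~\ref{thm:mds} shows that each round produces an MDS code of redundancy $r$.

For a node that is not shared, call $I$ a \textit{weak access set} if \eqref{eq:access} holds for the codewords whose view vanishes at all shared nodes. The proof of Theorem~\ref{thm:remainder} applies to weak access sets: the identity $\rho_a\pi'=\pi\rho_a$ still holds, and by (a), $\mathbf v$ vanishes at the shared nodes whenever $\pi'\mathbf w$ does. The proof of Theorem~\ref{thm:goal} also applies, because the extra hypothesis there says that $s_i=0$, so that row $i$ is the one in \eqref{eq:rows}.

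After $\tau$ rounds with the goal pairs $P_0,\ldots,P_{\tau-1}$, we have an $(n+\delta-2,k+\delta-2)$ MDS code with sub-packetization level $\delta^\tau$, in which each of the first $n$ nodes has a weak access set. Keep the codewords that vanish at the shared nodes, and delete those nodes. The resulting shortened code is an $(n,k)$ MDS code, and in it the weak access sets are access sets. A Reed--Solomon base code gives the stated field size.
\end{proof}

\section{Conclusion}

We reproved the theorem of Liu, Li, and Tang for all its parameters and for an arbitrary scalar MDS base code. The MDS property and the inheritance of optimal access both follow from one fact: every nonzero word has a nonzero combination of rows whose weight is no larger. The same fact allows all but two auxiliary nodes to be reused, so that the sufficient field size is about $2n+\delta$. We do not know whether a lemma of this kind exists for three or more goal nodes per round when $\delta<r$. Such a lemma would lower the sub-packetization level while still allowing an arbitrary base code.

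\end{document}
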